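\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\kS}{\mathfrak S}
\newcommand{\GC}{\mathscr G_C^\circ}
\newcommand{\NC}{\mathscr N_C}
\newcommand{\HH}{{\rm H}}
\newcommand{\Jac}[1]{{\rm Jac}(#1)}
\newcommand{\Kum}[2]{{\rm Kum}^{#1}(#2)}
\DeclareMathOperator{\irr}{irr}
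\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Discr}{Discr}

\begin{document}

\title[Generalised Kummer fourfolds and coverings of small degree]{On the degree of irrationality of the generalised Kummer fourfold of a genus two Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for every smooth genus two curve, the generalised Kummer
fourfold of the Jacobian is birational to a degree $8$ covering of
$\IP^4$, whose general fibre is cut out by three explicit quadrics.
This improves on the degree $15$ covering of Boissi\`ere,
Nieper-Wi{\ss}kirchen and Sankaran. For a dense set of curves, and for
all products of two elliptic curves, we reach degree~$3$, which is
optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:introduction}

A compact K\"ahler manifold is called irreducible holomorphic
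symplectic, or IHS, if it is simply connected and its holomorphic
$2$-forms are the multiples of one symplectic form. Among the basic
examples are the generalised Kummer varieties $\Kum n A$, of dimension
$2n$, that Beauville~\cite{Beauville} attached to an abelian
surface~$A$.

One way to describe a projective IHS manifold $X$ concretely is to
present it, up to birational equivalence, as a covering of a projective
space. The least degree of such a covering is the \emph{degree of
irrationality} $\irr(X)$; see Voisin~\cite{Voisin} for this and related
invariants of IHS manifolds. By a theorem of Alzati and
Pirola~\cite{AP}, an IHS fourfold has $\irr(X)\geq 3$. For the abelian
surfaces themselves the invariant is now known. After work of
Chen~\cite{Chen}, Chen and Stapleton~\cite{CS} and Martin~\cite{Martin},
among others, Huang, Jiang and Yang~\cite{HJY} proved that $\irr(A)=3$
if $A$ has a polarisation of type $(1,d)$ with $d\mid 6$, and
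$\irr(A)=4$ otherwise. Products of elliptic curves were also treated by
Lee~\cite{Lee}.

Among generalised Kummer fourfolds, the most studied is
$\Kum 2{\Jac C}$, where $C$ is a genus two curve. Benedetti, Manivel and
Tanturri~\cite{BMT} and Agostini, Beri, Giovenzana and R\'{\i}os
Ortiz~\cite{ABGRO} related it to the Coble cubic, obtaining models of
degree $36$ in~$\IP^8$. Giovenzana, Rojas and Song~\cite{GRS} have
recently built on this to describe a locally complete family of
fourfolds of Kummer type. Boissi\`ere, Nieper-Wi{\ss}kirchen and
Sankaran~\cite[Theorem~1.1]{BNS} proved that $\Kum 2{\Jac C}$ is
birational to a degree~$15$ covering of~$\IP^4$. A point of their
covering is a cubic section of $C$, together with a partition of its six
points into three pairs. We know of no smaller degree in the literature.

Our starting point is to forget the constant term of the cubic and to
record instead the classical resolvent $x_1x_2+x_3x_4+x_5x_6$ of the
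three pairs. We prove the following.

\begin{theorem}[Corollary~\ref{cor:eight} and Proposition~\ref{prop:octad}]\label{th:main}
For every smooth genus two curve $C$, the fourfold $\Kum 2{\Jac C}$ is
birational to a degree $8$ covering of $\IP^4$. The general fibre of
this covering is the transverse intersection of three quadrics in
$\IP^3$, given by Equations~\eqref{eq:quadrics}.
\end{theorem}

By a different construction we attain the lower bound, both for the
remaining principally polarised surfaces and for many Jacobians.

\begin{theorem}[Proposition~\ref{prop:product} and Corollary~\ref{cor:dense}]\label{th:three}
For all elliptic curves $E_1$ and $E_2$ we have
$\irr(\Kum 2{E_1\times E_2})=3$. The curves $C$ such that
$\irr(\Kum 2{\Jac C})=3$ are dense, for the Euclidean topology, in the
moduli space $\cM_2$ of genus two curves.
\end{theorem}

Thus $3\leq\irr(\Kum 2A)\leq 8$ for every principally polarised abelian
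surface~$A$. We do not determine the exact value for a very general $A$,
and we do not claim that $8$ is optimal there.

In dimension $2n$, partitions into pairs give a covering of degree
$1\cdot3\cdots(2n+1)$. The theorem of Huang, Jiang and Yang allows us to
replace this by an exponential bound.

\begin{proposition}[Corollary~\ref{cor:higher}]
For a fixed smooth genus two curve $C$, we have
$\irr(\Kum n{\Jac C})=O(n^23^n)$.
\end{proposition}

We work over $\IC$. As in~\cite{BNS}, ``covering'' means a finite
surjective morphism of normal projective varieties. If
$X\dashrightarrow\IP^m$ is dominant of finite degree $d$, the
normalisation of $\IP^m$ in $\IC(X)$ is a degree $d$ covering birational
to $X$, so it is enough to construct rational maps. We do not study the
singularities of these normalisations.

In~\S\ref{s:genustwo} we recall the part of the construction
of~\cite{BNS} that we need. We define the new covering and compute its
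degree in~\S\ref{s:covering}, and we give its equations
in~\S\ref{s:equations}. Coverings of degree $3$ are the subject
of~\S\ref{s:minimal}. Appendix~\ref{app:higher} deals with higher
dimensions.

\section{A birational model of the generalised Kummer fourfold}\label{s:genustwo}

For an abelian variety $A$, we denote by $A^N_0$ the kernel of the sum
map $A^N\to A$. If $A$ is a surface, the Hilbert--Chow morphism makes
$\Kum nA$ birational to $A^{n+1}_0/\kS_{n+1}$.

\subsection{The cubic sections of a genus two curve}

Let $C$ be a smooth genus two curve, with a Weierstrass point $\infty$
and affine equation
\[
z^2=f(x),
\]
where $f$ is monic of degree $5$ with simple roots. The functions
$1,x,x^2,x^3,z$ are a basis of $\HH^0(C,\cO_C(6\infty))$. A general
member of $|6\infty|$ therefore has a unique equation of the form
\begin{equation}\label{eq:cubic}
\mu z=V(x),\qquad V\coloneqq x^3+\alpha x^2+\beta x+\lambda,\qquad \mu\neq0.
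\end{equation}
Eliminating $z$ identifies this divisor with the zero scheme of the
monic sextic
\[
R\coloneqq V^2-\mu^2f.
\]
Let $\cU\subset\IA^4$ be the open set of those
$(\mu,\alpha,\beta,\lambda)$ for which $\mu\neq0$ and $R$ has simple
roots. It is not empty, by Bertini's theorem.

\subsection{The birational model}

\begin{definition}
We denote by $\GC$ the finite \'etale $\cU$-scheme of degree $15$ that
parametrises partitions of the roots of $R$ into three pairs, or
equivalently unordered factorisations $R=q_1q_2q_3$ into monic
quadratics.
\end{definition}

This is an open subset of the model $\mathscr G_C$ of~\cite{BNS}, where
the next lemma is proved. We include a short argument.

\begin{lemma}\label{lem:model}
The scheme $\GC$ is a smooth irreducible fourfold, birational to
$\Kum2{\Jac C}$.
\end{lemma}

\begin{proof}
Each root $x_j$ of $R$ gives a point $p_j=(x_j,V(x_j)/\mu)$ of $C$, and
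the sum of these six points lies in $|6\infty|$. Sending a pair
$\{x_j,x_k\}$ to $\cO_C(p_j+p_k-2\infty)$ thus defines a morphism
\[
\gamma\colon\GC\longrightarrow \Jac C^3_0/\kS_3 .
\]
As $x_j\neq x_k$, the divisor $p_j+p_k$ is not canonical, so it is the
only effective divisor in its class. The image of a point therefore
determines the three pairs of points of $C$, and hence the
cubic~\eqref{eq:cubic}: that is, $\gamma$ is injective. Since $\GC$ is
smooth of pure dimension $4$, each of its connected components dominates
the irreducible target. By injectivity there is only one component, and
$\gamma$ is birational.
\end{proof}

\section{A degree 8 covering of the projective space}\label{s:covering}

\subsection{The resolvent of three pairs}

\begin{definition}
We denote by $T$ the regular function $q_1(0)+q_2(0)+q_3(0)$ on $\GC$,
and we put
\[
\chi\coloneqq(\mu,\alpha,\beta,T)\colon\GC\longrightarrow\IA^4 .
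\]
\end{definition}

Let $K\coloneqq\IC(\mu,\alpha,\beta)$ and $L\coloneqq\IC(\GC)$, so that
$[L:K(\lambda)]=15$. We want to compute $[L:K(T)]$. For each partition
$\pi$ into three pairs of the roots $x_j$ of $R\in K(\lambda)[x]$, put
\[
T_\pi\coloneqq\sum_{\{j,k\}\in\pi}x_jx_k .
\]
The characteristic polynomial of $T$ in the extension $L/K(\lambda)$ is
\begin{equation}\label{eq:resolvent}
\Phi(\lambda,Y)\coloneqq\prod_\pi(Y-T_\pi).
\end{equation}
It lies in $K[\lambda,Y]$, since its coefficients are symmetric
polynomials in the $x_j$ and $R$ is monic.

\begin{lemma}\label{lem:degree}
If $d\coloneqq\deg_\lambda\Phi$ is positive, then $T$ is transcendental
over $K$ and $[L:K(T)]=d$.
\end{lemma}

\begin{proof}
We have $\Phi=\Psi^m$, where $\Psi$ is the minimal polynomial of $T$
over $K(\lambda)$ and $m=[L:K(\lambda,T)]$. By Gauss's lemma, $\Psi$ is
an irreducible element of $K[\lambda,Y]$. If $T$ were algebraic over
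$K$, then $\Psi$ would divide a nonzero element of $K[Y]$, and $d$ would
be zero. So $T$ is transcendental, $\Psi(\lambda,T)$ is irreducible as a
polynomial in $\lambda$ over $K(T)$, and
$[L:K(T)]=m\deg_\lambda\Psi=d$.
\end{proof}

\subsection{Sending the six points to infinity}

We find $\deg_\lambda\Phi$ by letting $\lambda$ go to infinity. Embed
$K(\lambda)$ in the field of Laurent series $K((r^{-1}))$ by
$\lambda=-r^6$, and write $\deg_r$ for the largest exponent of $r$ in a
series. We put $\zeta\coloneqq(1+i\sqrt3)/2$, a primitive sixth root of
unity, and $\omega\coloneqq\zeta^2$.

\begin{lemma}\label{lem:roots}
There is a series $x(r)=r^2+\frac{\mu}{3}r+O(1)$ in $K((r^{-1}))$ such
that the roots of $R$ are $x_j\coloneqq x(\zeta^jr)$, for
$j\in\IZ/6\IZ$.
\end{lemma}

\begin{proof}
Since $f$ is monic of degree $5$, the polynomial $f(s^2)$ has a square
root $z(s)=s^5+O(s^3)$ in $\IC((s^{-1}))$. The series
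\[
s^6+\alpha s^4+\beta s^2-\mu z(s)=s^6\bigl(1-\mu s^{-1}+O(s^{-2})\bigr)
\]
is the sixth power of a series $\rho(s)=s-\frac\mu6+O(s^{-1})$ with
coefficients in $K$. Let $s(r)=r+\frac\mu6+O(r^{-1})$ be the inverse of
$\rho$ for composition. Then
\[
V(s(r)^2)-\mu z(s(r))=r^6+\lambda=0,
\]
so $x(r)\coloneqq s(r)^2$ is a root of $R$ of the required form. The
substitution $r\mapsto\zeta r$ fixes $R$, so all the $x_j$ are roots.
They are distinct because their coefficients of $r$ are.
\end{proof}

\begin{proposition}\label{prop:eight}
We have $\deg_\lambda\Phi=8$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:roots},
\[
T_\pi=A_\pi r^4+\frac\mu3B_\pi r^3+O(r^2),
\]
where
\[
A_\pi=\sum_{\{j,k\}\in\pi}\omega^{j+k},\qquad
B_\pi=\sum_{\{j,k\}\in\pi}\zeta^{j+k}(\zeta^j+\zeta^k).
\]
We regard $\IZ/6\IZ$ as the set of vertices of a hexagon. A side
$\{j,j+1\}$ contributes $(-1)^ji\sqrt3$ to $B_\pi$, a short diagonal
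$\{j,j+2\}$ contributes $(-1)^{j+1}$, and a long diagonal $\{j,j+3\}$
contributes $0$.

Rotating $\pi$ by $j\mapsto j+1$ replaces $T_\pi(r)$ by
$T_\pi(\zeta r)$, so the number
\[
d_\pi\coloneqq\max(0,\deg_rT_\pi)
\]
depends only on the orbit of $\pi$ under rotation. The $15$ partitions
form five orbits:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\pi&\text{size of the orbit}&A_\pi&B_\pi&d_\pi\\ \hline
03\,|\,12\,|\,45&3&3&0&4\\
03\,|\,15\,|\,24&3&3&0&4\\
01\,|\,23\,|\,45&2&0&3i\sqrt3&3\\
01\,|\,24\,|\,35&6&0&i\sqrt3&3\\
03\,|\,14\,|\,25&1&0&0&0
\end{array}
\]
In the first four rows, $d_\pi$ is read off from $A_\pi$ and $B_\pi$. In
the last row we have $T_\pi=O(r^2)$. This partition is fixed by
rotation, so only powers of $r^6$ occur in $T_\pi$, and hence $d_\pi=0$.

As a series with coefficients in $K[Y]$, the factor $Y-T_\pi$
of~\eqref{eq:resolvent} has degree $d_\pi$ in~$r$. Therefore
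\[
6\deg_\lambda\Phi=\sum_\pi d_\pi=3\cdot4+3\cdot4+2\cdot3+6\cdot3=48.
\qedhere
\]
\end{proof}

\subsection{The degree 8 covering}

\begin{corollary}\label{cor:eight}
For every smooth genus two curve $C$, the morphism $\chi$ is dominant of
degree $8$. The normalisation $\NC$ of $\IP^4\supset\IA^4$ in $L$ is a
degree $8$ covering of $\IP^4$, birational to $\Kum2{\Jac C}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:degree} and Proposition~\ref{prop:eight}, the
functions $\mu,\alpha,\beta,T$ are algebraically independent and $L$ has
degree $8$ over the field they generate. By Lemma~\ref{lem:model}, $L$
is the function field of $\Kum2{\Jac C}$.
\end{proof}

\section{The equations and the branch locus of the covering}\label{s:equations}

\subsection{Symmetric functions of three quadratics}

We first translate $x$ by the mean $\xi\coloneqq(\mu^2-2\alpha)/6$ of
the roots of $R$. Put $m\coloneqq\mu^2/2$ and write
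\begin{align*}
\mu^2f(x+\xi)&=F_1x^5+F_2x^4+\dots+F_6,\\
V(x+\xi)&=x^3+mx^2+vx+\ell,\\
U\coloneqq\tfrac13(q_1+q_2+q_3)(x+\xi)&=x^2+u.
\end{align*}
The $F_j$ are polynomials in $\mu$ and $\xi$, with $F_1=2m$, and we have
\[
v=3\xi^2+2\alpha\xi+\beta,\qquad \ell=V(\xi),\qquad u=T/3-\xi^2.
\]
In particular $(\mu,\xi,v,u)$ is another system of polynomial
coordinates on the target $\IA^4$ of $\chi$.

Following Lagrange's solution of the cubic equation, we write
\begin{equation}\label{eq:lagrange}
q_j(x+\xi)=U+\omega^jP+\omega^{2j}Q,\qquad j=1,2,3,
\end{equation}
with $P=a_0x+a_1$ and $Q=b_0x+b_1$. The polynomials
\begin{align*}
H&\coloneqq PQ=h_0x^2+2h_1x+h_2,\\
W&\coloneqq P^3+Q^3=w_0x^3+3w_1x^2+3w_2x+w_3
\end{align*}
do not depend on the order of the $q_j$, and
\begin{equation}\label{eq:cardano}
\prod_{j=1}^3\bigl(Y-q_j(x+\xi)\bigr)=(Y-U)^3-3H(Y-U)-W.
\end{equation}
The identity $R=q_1q_2q_3$ thus reads $R(x+\xi)=U^3-3UH+W$. The terms in
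$x^6$ and $x^5$ agree, and comparing the others gives
\begin{equation}\label{eq:coefficients}
\begin{aligned}
3h_0&=3u-2v-m^2+F_2,\\
w_0&=2\ell+6h_1+2mv-F_3,\\
3w_1&=2m\ell+3h_2+v^2+3uh_0-3u^2-F_4,\\
3w_2&=2v\ell+6uh_1-F_5,\\
w_3&=\ell^2+3uh_2-u^3-F_6.
\end{aligned}
\end{equation}
On the other hand we have $h_0=a_0b_0$, $2h_1=a_0b_1+a_1b_0$,
$h_2=a_1b_1$ and $w_k=a_0^{3-k}a_1^k+b_0^{3-k}b_1^k$. Substitution shows
that
\begin{equation}\label{eq:quadrics}
\begin{aligned}
h_0w_2-2h_1w_1+h_2w_0&=0,\\
h_0w_3-2h_1w_2+h_2w_1&=0,\\
w_0w_2-w_1^2&=4h_0(h_1^2-h_0h_2).
\end{aligned}
\end{equation}
More precisely, the first two equations hold for $P^3$ and $Q^3$
separately, and both sides of the third equal
$a_0b_0(a_0b_1-a_1b_0)^2$.

\subsection{The net of quadrics}

We now take~\eqref{eq:coefficients} as the definition of $h_0$ and
$w_0,\dots,w_3$, as polynomials in $\mu,\xi,v,u$ and $\ell,h_1,h_2$. In
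the last three variables, $h_0$ is constant, $w_0,w_1,w_2$ have degree
one and $w_3$ has degree two. So each of the
Equations~\eqref{eq:quadrics} has degree two in $(\ell,h_1,h_2)$. After
homogenising, they define a closed subscheme
\[
\cY\subset\IA^4\times\IP^3 .
\]
Let $\Delta\subset\IA^4$ be the \emph{discriminant locus}, the closed
set over which the three quadrics fail to meet transversally.

\begin{proposition}\label{prop:octad}
We have $\Delta\neq\IA^4$, and over $\IA^4\setminus\Delta$ the scheme
$\cY$ is isomorphic to $\NC$. In particular, the branch locus of
$\NC\to\IP^4$ is contained in the union of $\Delta$ and the hyperplane
at infinity.
\end{proposition}

\begin{proof}
The computation above gives a morphism $\iota\colon\GC\to\cY$ over
$\IA^4$. The image of a point determines $\mu,\xi,V,U,H$ and $W$, and
hence the set $\{q_1,q_2,q_3\}$ by~\eqref{eq:cardano}. So $\iota$ is
injective. Let $\cY^\circ$ be the open subset of
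$\cY\cap(\IA^4\times\IA^3)$ where
\[
\mu\,h_0\,(h_1^2-h_0h_2)\Discr_x(R)\neq0 .
\]

\textit{The image of $\iota$ contains $\cY^\circ$.} At a point of
$\cY^\circ$ we may write $H=PQ$, with $P$ and $Q$ linear and not
proportional. Since $h_0\neq0$, the first two
Equations~\eqref{eq:quadrics} are independent linear conditions on $W$.
They are satisfied by $P^3$ and $Q^3$, so $W=cP^3+c'Q^3$ for some
$c,c'\in\IC$. Then $w_0w_2-w_1^2=4cc'h_0(h_1^2-h_0h_2)$, and the third
equation gives $cc'=1$. After multiplying $P$ and dividing $Q$ by a cube
root of $c$, we have $W=P^3+Q^3$. Now~\eqref{eq:lagrange} defines three
monic quadratics, whose product is $R$ by~\eqref{eq:coefficients}. They
give a preimage in $\GC$.

\textit{The open set $\iota^{-1}(\cY^\circ)$ is not empty.} The function
$h_0$ is nonzero on $\GC$, since it is a nonzero polynomial in
$\mu,\xi,v,u$ and $\chi$ is dominant. The function $h_1^2-h_0h_2$
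vanishes exactly where $P$ and $Q$ are linearly dependent, that is,
where $q_1,q_2,q_3$ are. For the partition $01\,|\,23\,|\,45$ of the
roots in Lemma~\ref{lem:roots}, the coefficients of the three quadratics
have leading terms
\[
(1,\ \omega^2r^2,\ \omega r^4),\qquad(1,\ \omega r^2,\ \omega^2r^4),\qquad(1,\ r^2,\ r^4).
\]
The determinant of these is $r^6$ times a nonzero Vandermonde
determinant. So $h_1^2-h_0h_2$ is nonzero on the irreducible variety
$\GC$ as well.

\textit{The general fibre.} It follows that $\cY^\circ$ is the bijective
image of a dense open subset of $\GC$. By Corollary~\ref{cor:eight}, it
has exactly eight points over a general point of $\IA^4$. As $\cY^\circ$
is open in $\cY$, these are isolated points of the intersection of the
three quadrics. By the refined B\'ezout
theorem~\cite[Example~12.3.1]{Fulton}, the degrees of the irreducible
components of this intersection add up to at most~$8$. So there is no
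other component, and the eight points are transverse by the usual
B\'ezout theorem. Hence $\Delta\neq\IA^4$.

Over $\IA^4\setminus\Delta$, the scheme $\cY$ is finite and \'etale,
hence smooth. It is irreducible because its general fibre lies in
$\cY^\circ$, and its function field is $L$. It is therefore the
normalisation of $\IA^4\setminus\Delta$ in $L$.
\end{proof}

In classical terms, the general fibre of $\NC\to\IP^4$ is a Cayley
octad.

\section{Coverings of minimal degree}\label{s:minimal}

\subsection{The lower bound}

The next lemma is a special case of the theorem of Alzati and
Pirola~\cite{AP} on holomorphic length. We recall the argument.

\begin{lemma}\label{lem:lower}
A projective IHS manifold $X$ of dimension $2n$ has $\irr(X)\geq n+1$.
\end{lemma}

\begin{proof}
Let $X\dashrightarrow\IP^{2n}$ be dominant of degree $d$. On a small
ball around a general point of $\IP^{2n}$, let $\sigma_1,\dots,\sigma_d$
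be the pullbacks of the symplectic form $\sigma$ by the $d$ local
inverses. For $k\geq1$ the trace of $\sigma^k$ is a holomorphic form on
$\IP^{2n}$, so $\sum_j\sigma_j^k=0$. Forms of even degree commute, so by
Newton's identities the elementary symmetric functions of the $\sigma_j$
vanish. Hence $\sigma_1^d=0$, which forces $d>n$.
\end{proof}

\subsection{Products of elliptic curves}

Consider the torus
\[
\IT\coloneqq\{(\eta_1,\eta_2,\eta_3)\in\IC^3\mid\eta_1\eta_2\eta_3=1\},
\]
on which $\kS_3$ acts by permuting the coordinates. If $E$ is an
elliptic curve, then $E^3_0\cong E\times E$ has degree of irrationality
$3$ by~\cite{HJY,Lee}. We need a map of degree $3$ that is also
equivariant. The use of a point of order three for this purpose was
suggested by~\cite{HJY}.

\begin{lemma}\label{lem:equivariant}
For every elliptic curve $E$ there is a dominant $\kS_3$-equivariant
rational map $\eta\colon E^3_0\dashrightarrow\IT$ of degree $3$.
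\end{lemma}

\begin{proof}
Placing a point of order three at $(0,0)$, we write $E$ in Deuring
normal form
\[
y^2+axy+y=x^3
\]
(see~\cite[Appendix~A, Proposition~1.3]{Silverman}). A general point of
$E^3_0$ consists of the three points $(x_j,y_j)$ in which $E$ meets a
line $y=\kappa x+\nu$, and $\IC(E^3_0/\kS_3)=\IC(\kappa,\nu)$. Put
$\eta_j\coloneqq y_j/\nu$. Substituting $y=\nu Y$ and
$x=\nu(Y-1)/\kappa$ in the equation of $E$, we see that the $\eta_j$
are the roots of
\[
(Y-1)^3=sY^2+tY,\qquad
s\coloneqq\frac{\kappa^2(\kappa+a)}{\nu},\qquad
t\coloneqq\frac{\kappa^3}{\nu^2}-\frac{a\kappa^2}{\nu}.
\]
Their elementary symmetric functions are $3+s$, $3-t$ and $1$. So
$\eta\coloneqq(\eta_1,\eta_2,\eta_3)$ is an equivariant map to $\IT$,
and it induces $(\kappa,\nu)\mapsto(s,t)$ on the quotients by $\kS_3$.
We have $\IC(\kappa,\nu)=\IC(s)(\kappa)$ and
\[
t=\frac{s^2-as\kappa(\kappa+a)}{\kappa(\kappa+a)^2}.
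\]
The numerator and denominator are coprime in $\IC(s)[\kappa]$, so $t$
has degree $3$ in $\kappa$. The map on the quotients is thus dominant of
degree $3$. The same holds for $\eta$, because $\kS_3$ acts faithfully
on both surfaces.
\end{proof}

The following linearisation is known from the work of Lemire, Popov and
Reichstein on Cayley groups~\cite{LPR}. Here is a direct proof.

\begin{lemma}\label{lem:torus}
The torus $\IT$ is $\kS_3$-equivariantly birational to $\IP^2$, with the
action that permutes the homogeneous coordinates.
\end{lemma}

\begin{proof}
Under the substitution $\eta_j=(c_j-\omega)/(c_j-1)$, the equation
$\eta_1\eta_2\eta_3=1$ becomes
\[
c_1c_2+c_2c_3+c_3c_1=(1+\omega)(c_1+c_2+c_3).
\]
A general line through the origin meets this quadric in exactly one
other point. So the projection $(c_1,c_2,c_3)\mapsto[c_1:c_2:c_3]$ is
birational, and it is equivariant.
\end{proof}

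\begin{proposition}\label{prop:product}
For all elliptic curves $E_1$ and $E_2$ we have
\[
\irr(\Kum2{E_1\times E_2})=3.
\]
\end{proposition}

\begin{proof}
Put $B_k\coloneqq(E_k)^3_0$, so that $\Kum2{E_1\times E_2}$ is
birational to $(B_1\times B_2)/\kS_3$. Lemmas~\ref{lem:equivariant}
and~\ref{lem:torus} give an equivariant map
$B_1\times B_2\dashrightarrow B_1\times\IP^2$ of degree $3$. Both
actions are faithful, so it induces a map of degree $3$
\[
(B_1\times B_2)/\kS_3\dashrightarrow(B_1\times\IP^2)/\kS_3 .
\]
We show that the target is rational. Let $g$ be a nonconstant rational
function on $E_1$, and let $g_1,g_2,g_3\in\IC(B_1)$ be its pullbacks by
the three projections. They are pairwise distinct, so
\[
[c_1:c_2:c_3]\longmapsto
\Bigl[\sum_jc_j:\sum_jc_jg_j:\sum_jc_jg_j^2\Bigr]
\]
defines a birational self-map of $B_1\times\IP^2$ over $B_1$. In the new
coordinates $\kS_3$ acts trivially on $\IP^2$. The quotient is therefore
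birational to $(B_1/\kS_3)\times\IP^2\cong\IP^2\times\IP^2$. This gives
the upper bound, and the lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\subsection{The Jacobians, revisited}

The fourfold $\Kum2A$ does not depend on any polarisation of $A$, so
Proposition~\ref{prop:product} applies to every Jacobian that is
isomorphic to a product as an unpolarised surface.

\begin{corollary}\label{cor:dense}
The curves $C$ with $\irr(\Kum2{\Jac C})=3$ are dense in $\cM_2$ for the
Euclidean topology.
\end{corollary}

\begin{proof}
The period matrices of smooth genus two curves form an open subset of
the Siegel upper half-space, which maps continuously onto $\cM_2$. The
matrices $\tau$ with entries in $\IQ(i)$ are dense in this subset. For
such a $\tau$, the lattice $\IZ^2+\tau\IZ^2$ is commensurable with
$\IZ[i]^2$. So the Jacobian is isogenous to $(\IC/\IZ[i])^2$, and has
Picard number~$4$. By a theorem of Shioda and Mitani~\cite{SM}, every
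abelian surface of Picard number $4$ is isomorphic to a product of two
elliptic curves. We conclude by Proposition~\ref{prop:product}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:dense} gives no information on a very general curve.
The maps of degree $3$ use the elliptic curves contained in $\Jac C$,
and a very general Jacobian contains none.
\end{remark}

\appendix

\section{Generalised Kummer varieties of higher dimension}\label{app:higher}

\begin{proposition}\label{prop:higher}
Let $A$ be an abelian surface, and let $A\dashrightarrow\IP^2$ be a
dominant map of degree $e$, defined by a net without fixed part whose
members have self-intersection $c$. Then for all $n\geq2$,
\[
\irr(\Kum nA)\leq c\binom{n+1}{2}e^{n-1}.
\]
\end{proposition}

\begin{proof}
Write the map as $(p,q)$ in general affine coordinates on $\IP^2$, and
choose a dense open set $A^\circ\subset A$ on which $(p,q)$ is an
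\'etale morphism to $\IA^2$. For general $t$, the closure $\Gamma_t$ of
$\{p=t\}\subset A^\circ$ is a member of the net, and $q$ has degree $e$
on it. Note that $c\geq e>0$. Put $N\coloneqq n+1$ and
$M\coloneqq A^N_0\cap(A^\circ)^N$.

\textit{The map.} The functions $p(a_1),\dots,p(a_N)$ on $M$ are
algebraically independent. Indeed, a nontrivial relation between their
differentials at a point of $M$ makes the covectors $dp(a_j)$ all
proportional, once the cotangent bundle of $A$ is trivialised. Since
$N\geq3$, the points $a_1$ and $a_2$ vary independently. A relation at
the general point would thus force $dp$ to have constant direction. Then
$\Gamma_t$ would be a union of translates of one elliptic curve,
contradicting $c>0$.

The elementary symmetric functions of the $p(a_j)$, together with the
functions
\[
m_k\coloneqq\sum_{j=1}^Np(a_j)^kq(a_j),\qquad0\leq k<N,
\]
determine a general point of $M/\kS_N$ up to finitely many choices. We
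can therefore complete the former by $N-2$ of the $m_k$ to a
transcendence basis. This gives a dominant generically finite map
$M/\kS_N\to\IA^{2n}$.

\textit{Its degree.} Over a general point of $\IA^{2n}$, order the
values $t_1,\dots,t_N$ taken by $p$. The chosen $m_k$ then impose $N-2$
independent affine conditions on $(q(a_1),\dots,q(a_N))$, which define a
plane $\Pi\subset\IA^N$. Let $\overline\Pi$ be its closure in
$(\IP^1)^N$, let $\widetilde\Gamma_j$ be the normalisation of
$\Gamma_{t_j}$, and consider the morphism
\[
\varphi\colon\prod_j\widetilde\Gamma_j\longrightarrow A\times(\IP^1)^N,\qquad
(a_j)\longmapsto\Bigl(\sum_ja_j,\ q(a_1),\dots,q(a_N)\Bigr).
\]
The points of the fibre are isolated points of
$\varphi^{-1}(\{0\}\times\overline\Pi)$. The target of $\varphi$ is
homogeneous and the dimensions are complementary. Isolated intersection
points persist under a small translation of $\{0\}\times\overline\Pi$,
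and a general translate is transverse to $\varphi$ by Kleiman's
theorem~\cite{Kleiman}. So the size of the fibre is at most the degree
of $\varphi^*[\{0\}\times\overline\Pi]$.

The class of $\overline\Pi$ is
$\sum_{j<k}\varepsilon_{jk}[\IP^1_j\times\IP^1_k]$, where
$\varepsilon_{jk}\in\{0,1\}$ is the degree of the projection of $\Pi$ to
the coordinates $j$ and $k$. Each class $[\IP^1_j\times\IP^1_k]$
contributes $ce^{N-2}$, since the sum map
$\widetilde\Gamma_j\times\widetilde\Gamma_k\to A$ has degree $c$ and $q$
has degree $e$ on each of the other factors. The total is at most
$c\binom N2e^{N-2}$.
\end{proof}

\begin{corollary}\label{cor:higher}
For a fixed smooth genus two curve $C$, we have
\[
\irr(\Kum n{\Jac C})=O(n^23^n).
\]
\end{corollary}

\begin{proof}
By~\cite[Theorem~1.1]{HJY}, every principally polarised abelian surface
has a dominant rational map of degree $3$ to $\IP^2$. We apply
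Proposition~\ref{prop:higher} with $e=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGRO}
D.~Agostini, P.~Beri, F.~Giovenzana and \'A.~D.~R\'{\i}os Ortiz,
\emph{Coble duality for Jacobian Kummer fourfolds}, arXiv:2505.14490.

\bibitem{AP}
A.~Alzati and G.~P.~Pirola,
\emph{On the holomorphic length of a complex projective variety},
Arch. Math. \textbf{59} (1992), 398--402.

\bibitem{Beauville}
A.~Beauville,
\emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle},
J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{BMT}
V.~Benedetti, L.~Manivel and F.~Tanturri,
\emph{The geometry of the Coble cubic and orbital degeneracy loci},
Math. Ann. \textbf{379} (2021), 415--440.

\bibitem{BNS}
S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen and G.~Sankaran,
\emph{On the generalised Kummer fourfold of the Jacobian of a genus two curve},
arXiv:2505.14444.

\bibitem{Chen}
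N.~Chen,
\emph{Degree of irrationality of very general abelian surfaces},
Algebra Number Theory \textbf{13} (2019), 2191--2198.

\bibitem{CS}
N.~Chen and D.~Stapleton,
\emph{Fano hypersurfaces with arbitrarily large degrees of irrationality},
Forum Math. Sigma \textbf{8} (2020), e24.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GRS}
F.~Giovenzana, A.~Rojas and J.~Song,
\emph{A locally complete family of Kummer type hyperk\"ahler fourfolds},
arXiv:2611.16593.

\bibitem{HJY}
S.~Huang, Z.~Jiang and X.~Yang,
\emph{Degree of irrationality of abelian surfaces}, arXiv:2609.02169.

\bibitem{Kleiman}
S.~L.~Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Lee}
Y.~Lee,
\emph{Degree of irrationality of a product of two elliptic curves},
arXiv:2608.22178.

\bibitem{LPR}
N.~Lemire, V.~L.~Popov and Z.~Reichstein,
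\emph{Cayley groups}, J. Amer. Math. Soc. \textbf{19} (2006), 921--967.

\bibitem{Martin}
O.~Martin,
\emph{The degree of irrationality of most abelian surfaces is 4},
arXiv:1911.00296.

\bibitem{SM}
T.~Shioda and N.~Mitani,
\emph{Singular abelian surfaces and binary quadratic forms},
in Classification of algebraic varieties and compact complex manifolds,
Lecture Notes in Math. \textbf{412}, Springer, 1974, 259--287.

\bibitem{Silverman}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second
edition, Springer, 2009.

\bibitem{Voisin}
C.~Voisin,
\emph{On fibrations and measures of irrationality of hyper-K\"ahler manifolds},
Rev. Un. Mat. Argentina \textbf{64} (2022), 165--197.

\end{thebibliography}

\end{document}
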